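\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Dd}{\mathfrak D}
\newcommand{\bd}{\mathbf b}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\zd}{{\det}_\zeta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Functional determinants on conic manifolds]{Functional determinants for arbitrary self-adjoint extensions of Laplace-type operators on conic manifolds}
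\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the ratio of the zeta regularized determinants of any two self-adjoint extensions of a Laplace-type operator on a compact manifold with conical singularities. The cone need not be exact, zero modes are allowed, and the operator need not be bounded below. The ratio is expressed through finite-dimensional determinants of boundary data and explicit Gamma factors, and it also holds for maximal dissipative extensions. Near the tip we require only a Dini condition on the coefficients, which is sharp on the scale of powers of $|\log r|$ when $-\frac14$ is not a tangential eigenvalue. This extends a theorem of Kirsten, Loya and Park on the bounded generalized cone.
\end{abstract}

\maketitle

\section{Introduction}

One-loop effective actions in quantum field theory and analytic torsion in geometry are built from determinants of Laplace-type operators. Following Ray and Singer \cite{RS}, such a determinant is defined as $e^{-\zeta'(0)}$, where $\zeta(s)=\sum\lambda_j^{-s}$ is formed from the nonzero eigenvalues. On a smooth closed manifold this definition causes no difficulty.

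The situation changes near a conical point, or near the center of an inverse-square potential. There the operator is, to leading order,
\[
-\partial_r^2+r^{-2}A ,
\]
with $A$ acting on the cross-section \cite{Ch,BS}. Each eigenvalue of $A$ below $\frac34$ calls for a boundary condition at $r=0$. The eigenvalue $-\frac14$ can produce a term $s\log s$ in the zeta function \cite{KLP2}. Eigenvalues below $-\frac14$ describe the fall to the center, and then no self-adjoint extension is bounded below \cite{Case}.

Kirsten, Loya and Park \cite{KLP} defined the determinant by subtracting the singular terms at $s=0$, and computed its dependence on the extension. Their main theorem has three hypotheses: the space is the exact bounded cone, $A\ge-\frac14$, and the extension is invertible. Their formula contains a constant $a_{j_0\alpha_0}$, obtained by expanding an auxiliary determinant, which they evaluate for special classes of extensions.

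Other settings have been treated under other restrictions. Scale-invariant extensions on manifolds that are exact cones near the tips are studied in \cite{LMP}. Lesch and Vertman \cite{LV}, building on \cite{Les}, obtain a Wronskian formula for scalar operators on an interval with very general potentials. They assume $A\geq-\frac14$ and exclude the logarithmic boundary conditions; see \cite{FPS} for later one-dimensional results. Hillairet and Kokotov \cite{HK} use Krein's formula to compare the extensions that they call regular on flat conic surfaces, zero modes included. Their constant is defined through an asymptotic expansion. Point interactions are treated in \cite{AHK}. Most recently, Liou \cite{Liou} proved a comparison formula on Riemann surfaces with radial conic metrics and cone angles in $2\pi\Z$, under a regularity hypothesis on the zeta functions. For general elliptic cone operators, Gil, Krainer and Mendoza \cite{GKM1,GKM2} describe the structure of the resolvent trace expansion, without a determinant formula.

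Our main result, Theorem \ref{t-main}, removes all three hypotheses of \cite{KLP} and evaluates the constant for every extension. It holds in any dimension, and the required behavior of the zeta function at $s=0$ is part of the conclusion. We know of no earlier formula covering all extensions on non-exact cones, or covering eigenvalues of $A$ below $-\frac14$.

Several ingredients are taken from earlier work. The regularization and the contour method come from \cite{KLP}. Expressing a relative determinant through a determinant of boundary data is the approach of \cite{For,Sco,HK}, and the action of dilations on the Grassmannian of domains is the subject of \cite{GKM2}. The local solutions are constructed by Levinson's method \cite{CL} in weighted spaces of Kondrat'ev's type \cite{Kon}. What makes a closed formula possible is the following pair of observations. Self-adjointness prevents any cancellation among the leading terms of a boundary condition, so lower order terms of the operator never reach the constant. And the oscillations caused by eigenvalues below $-\frac14$ have frequencies of one sign, so they average to zero.

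Section \ref{sec2} fixes the setting and states the formulas. Section \ref{sec3} describes the extensions, and Section \ref{sec4} proves the main theorem. Section \ref{sec5} works out special cases and shows that the decay condition cannot be dropped.

\section{Conic operators and their relative $\zeta$-determinants}\label{sec2}

\subsection{Operators with a conical singularity}

Let $H$ be a separable Hilbert space and $A$ a self-adjoint operator in $H$ with compact resolvent. We assume that $A$ is bounded below, but the bound is arbitrary. Put $\Lambda=(|A|+1)^{1/2}$. Let $H^2_\loc$ consist of the $H$-valued functions $u(r)$ for which $\Lambda^{2-j}(r\partial_r)^ju$ is locally square integrable for $j=0,1,2$. On $0<r<R$ consider
\begin{equation}\label{Delta}
\Delta=\Delta_0+r^{-2}Q,\qquad \Delta_0=-\partial_r^2+r^{-2}A,\qquad Q=\sum_{j=0}^2Q_j(r)(r\partial_r)^j ,
\end{equation}
where the $Q_j(r)\Lambda^{j-2}$ are strongly measurable and uniformly bounded. With $I_n=(e^{-n-1},e^{-n})$, set $\varpi_n=\sup_{r\in I_n}\sum_j\|Q_j(r)\Lambda^{j-2}\|$. Our decay condition, with sums over large $n$, is
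\begin{equation}\label{Dini}
\sum\varpi_n<\infty\quad\text{if }-\tfrac14\notin\spec A,\qquad
\sum n^2\varpi_n<\infty\quad\text{if }-\tfrac14\in\spec A .
\end{equation}
It holds whenever the coefficients of $Q$ are $O(r^\varepsilon)$ for some $\varepsilon>0$.

Let $\Delta_{\min}$ be a closed, densely defined, symmetric operator in $\Hh=L^2((0,R),H)\oplus\Hh'$, and let $\Delta_{\max}$ be its adjoint. Their domains $\Dd_{\min}$ and $\Dd_{\max}$ carry the graph norm. A \emph{cut-off} is a smooth function $\chi(r)$ that equals $1$ near $0$ and vanishes near $R$; it acts as zero on $\Hh'$. We call the operator \emph{conic} if \eqref{Dini} and the following properties hold.
\begin{enumerate}[(C1)]
\item On $(0,R)$, each $u\in\Dd_{\max}$ is in $H^2_\loc$ and $\Delta_{\max}u$ is given by \eqref{Delta}. Conversely, if $u\in H^2_\loc$ vanishes near $R$ and $u,\Delta u\in L^2$, then the extensions by zero satisfy $u\in\Dd_{\max}$ and $\Delta_{\max}u=\Delta u$.
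\item Elements of $\Dd_{\max}$ that vanish near $r=0$ belong to $\Dd_{\min}$.
\item For each cut-off $\chi$, the map $1-\chi:\Dd_{\max}\to\Hh$ is compact.
\end{enumerate}

The principal example is a formally self-adjoint Laplace-type operator on the union of a compact manifold and a collar $(0,R)\times Y$, which has the form \eqref{Delta} on the collar after the Liouville transformation. Here $Y$ is closed and may be disconnected, so that several tips are allowed. On any further smooth boundary we impose the Dirichlet condition. Properties (C1)--(C3) are then elliptic regularity and Rellich's lemma.

This includes the scalar and Hodge Laplacians of any metric that differs from $dr^2+r^2h$ by a relative error $O(r^\varepsilon)$, together with its derivatives under $r\partial_r$ and vector fields on $Y$. Inverse-square potentials of any strength and Coulomb potentials may be added. The bounded cone of \cite{KLP}, whose base may have a boundary, is the case $Q=0$, $\Hh'=0$. There (C1)--(C3) follow by separation of variables.

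\subsection{Boundary data}

For an eigenvalue $\lambda<\frac34$ of $A$ put
\[
\nu=\sqrt{\lambda+\tfrac14}\in[0,1)\cup i(0,\infty),
\]
and let $W_\nu$ be the eigenspace. Let $W=\bigoplus W_\nu$ and $q=\dim W$; we assume $q\ge1$. Let $W_\osc$ be the sum of the $W_\nu$ with nonreal $\nu$, and let $\Omega=(-A-\frac14)^{1/2}>0$ on $W_\osc$. The $W$-valued solutions of $\Delta_0\varphi=0$ form a space $\Ee$ of dimension $2q$. We write it as a direct sum, from the most to the least singular terms:
\begin{multline}\label{levels}
r^{\frac12-\nu}W_\nu\ \ (\nu>0\text{ decreasing}),\qquad r^{\frac12}\log r\,W_0,\qquad r^{\frac12+i\Omega}W_\osc\oplus r^{\frac12-i\Omega}W_\osc,\\
r^{\frac12}W_0,\qquad r^{\frac12+\nu}W_\nu\ \ (\nu>0\text{ increasing}).
\end{multline}
Number these summands $\Ee_h$, $h\in\Z$, consecutively, with $\Ee_0$ the oscillatory one. The three middle summands may be zero. The \emph{leading term} of a nonzero $\varphi\in\Ee$ is its nonzero component with the least $h$.

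\begin{proposition}\label{p-dom}
There is a linear map $\Phi$ from $\Ee$ to solutions of $\Delta u=0$ near $r=0$, with $\Phi\varphi\sim\varphi$ in the sense of \eqref{Lev} below, such that $\Dd_{\max}=\Dd_{\min}\oplus\chi\Phi\Ee$ for a cut-off $\chi$ of small support. If $Q=0$, then $\Phi$ is the identity. The deficiency indices are $(q,q)$, and $\Dd_{\max}$ embeds compactly in $\Hh$.
\end{proposition}

Let $\bd:\Dd_{\max}\to\Ee$ be the resulting boundary map. For a subspace $L\subset\Ee$, let $\Delta_L$ be the restriction of $\Delta_{\max}$ to $\Dd_L=\bd^{-1}L$. We call $L$ \emph{admissible} if $\dim L=q$ and $\Im\langle\Delta u,u\rangle\ge0$ on $\Dd_L$. These are the maximal dissipative extensions, and every self-adjoint extension is among them.

We shall see that $F=\bigoplus_\nu r^{\frac12+\nu}W_\nu$ is always admissible. It is the Friedrichs boundary condition if $A\ge-\frac14$. Otherwise it is not self-adjoint; such homogeneous conditions of imaginary order are studied in \cite{DR}.

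\begin{proposition}\label{p-basis}
An admissible $L$ has a basis $\ell_1,\dots,\ell_q$ whose leading terms are of the forms
\begin{enumerate}[\rm(a)]
\item $r^{\frac12+\mu_j}f_j$, where $f_j\in W_\nu$, $\nu\in[0,1)$ and $\mu_j=\pm\nu$;
\item $-r^{\frac12}\log r\,f_j$, where $f_j\in W_0$, and we put $\mu_j=0$;
\item $r^{\frac12}\big(r^{i\Omega}+r^{-i\Omega}\,\Omega^{-\frac12}U_L\Omega^{\frac12}\big)f_j$, where $f_j\in W_\nu\subset W_\osc$, and we put $\mu_j=\nu$;
\end{enumerate}
and such that $f_1,\dots,f_q$ is a basis of $W$. Here $U_L$ is a contraction of $W_\osc$, which is unitary if $\Delta_L$ is self-adjoint.
\end{proposition}

We call such a basis \emph{adapted}. It is found by Gaussian elimination. Let $m(L)$ be the number of its vectors of type (b).

\subsection{Relative zeta functions}

For admissible $L$ we have
\begin{equation}\label{res}
\|(\Delta_L+w)^{-1}\|\le1/\Im w\qquad(\Im w>0).
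\end{equation}
In particular, the eigenvalue $0$ is semisimple if it occurs. Define $\Delta_L^{-s}$ for $\Re s>0$ by the usual contour integral, with the cut along a ray in the open lower half-plane. Thus $\Delta_L^{-s}$ vanishes on the kernel. Negative eigenvalues receive the argument $\pi$, as in \cite{KLP}.

The resolvents of two admissible extensions differ by an operator of rank at most $q$. By \eqref{res}, the function
\[
\zeta(s;L,L')=\Tr\big(\Delta_L^{-s}-\Delta_{L'}^{-s}\big)
\]
is therefore defined and holomorphic for $\Re s>0$. It equals $\zeta(s,\Delta_L)-\zeta(s,\Delta_{L'})$ when the individual zeta functions exist. Following the prescription of \cite{KLP}, we put
\begin{equation}\label{defdet}
\zd(\Delta_L,\Delta_{L'})=\exp\Big(-\lim_{s\to0^+}\frac d{ds}\big[\zeta(s;L,L')+m\,s\log s\big]\Big),
\end{equation}
provided that the limit exists for some constant $m$. There is at most one such $m$.

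\subsection{Determinant formul\ae}

Let $\Kk=\ker\Delta_{\max}\ominus\ker\Delta_{\min}$. We show in Section \ref{sec-red} that $\dim\Kk=q$ and that there is a linear map $G:\Kk\to\Dd_{\max}$ with $\Delta Gu=u$. Fix a basis $u_1,\dots,u_q$ of $\Kk$, and compute determinants in $\Ee$ and in $W$ with respect to fixed bases.

For admissible $L$, let $\Pi_L$ be a projection of $\Kk$ onto $\Kk\cap\Dd_L$, and let $d(L)$ be its rank. With an adapted basis of $L$, put
\begin{align}
\Ww(L)&=\det\big(\ell_1,\dots,\ell_q,\ \bd(u_1-G\Pi_Lu_1),\dots,\bd(u_q-G\Pi_Lu_q)\big),\label{W}\\
\mathcal D(L)&=(2e^\gamma)^{m(L)}\prod_{j=1}^q\frac{2^{-\mu_j}}{\Gamma(1+\mu_j)}\cdot\frac{\Ww(L)}{\det(f_1,\dots,f_q)},\label{DL}
\end{align}
where $\gamma$ is Euler's constant. If $\Delta_L$ is invertible, then $\Pi_L=0$, and $\Ww(L)$ is the Wronskian of the boundary condition and the solutions of $\Delta u=0$.

\begin{theorem}\label{t-main}
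Let $\Delta$ be a conic operator and let $L,L'$ be admissible; in particular, $\Delta_L$ and $\Delta_{L'}$ may be any two self-adjoint extensions. Then $\mathcal D(L)$ and $\mathcal D(L')$ are nonzero, the limit \eqref{defdet} exists with $m=m(L)-m(L')$, and
\[
\zd(\Delta_L,\Delta_{L'})=\frac{\mathcal D(L)}{\mathcal D(L')} .
\]
Moreover, $\lim_{s\to0^+}\zeta(s;L,L')=\frac12\sum_j(\mu_j'-\mu_j)+d(L')-d(L)$.
\end{theorem}

For smooth coefficients the individual determinants exist as well.

\begin{theorem}\label{t-abs}
In the principal example, suppose that there is no further boundary and that the coefficients of $Q$ are smooth up to $r=0$. Then, for every admissible $L$, the function $\zeta(s,\Delta_L)$ continues meromorphically to $\Re s>0$, and for a constant $c$ independent of $L$ the limit
\[
\zd\Delta_L=\exp\Big(-\lim_{s\to0^+}\frac d{ds}\Big[\zeta(s,\Delta_L)-\frac cs+m(L)\,s\log s\Big]\Big)
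\]
exists. It equals $\zd\Delta_F\cdot\mathcal D(L)/\mathcal D(F)$.
\end{theorem}

\section{The symplectic structure of the maximal domain}\label{sec3}

In this section we prove Propositions \ref{p-dom} and \ref{p-basis}.

\subsection{The model operator}

For $H$-valued functions on $(0,\infty)$ put
\[
[u]_{0,n}^2=\int_{I_n}\|u\|^2\,\frac{dr}{r^2},\qquad [u]_{2,n}=\sum_{j=0}^2[\Lambda^{2-j}(r\partial_r)^ju]_{0,n},
\]
and let $H^j_\delta$ be defined by $\sum_{n\in\Z}e^{2\delta n}[u]_{j,n}^2<\infty$. Then $L^2=H^0_{-1}$ and $[Qu]_{0,n}\le\varpi_n[u]_{2,n}$. We say that a solution $r^{\frac12+\mu}e$ of $\Delta_0\varphi=0$, with $e$ an eigenvector of $A$, has \emph{exponent} $a=\Re\mu$. Its local norms are comparable to $e^{-an}$. The logarithmic solutions have exponent $0$. Let $\Sigma\subset\R$ be the discrete set of all exponents, coming from all eigenvalues of $A$.

Put $P_0=r^2\Delta_0$ and $P=P_0+Q$. The substitution $u=r^{1/2}v(t)$, $t=-\log r$, turns $P_0$ into $-\partial_t^2+A+\frac14$. By the Fourier transform, $P_0:H^2_\delta\to H^0_\delta$ has a bounded inverse $G_\delta$ for $\delta\notin\Sigma$. On compactly supported functions, $G_\delta$ depends only on the component of $\R\setminus\Sigma$ containing $\delta$. For $a\in\Sigma$, write $G_{a\pm}$ for the operators of the two adjacent components. Put $p=1$ if $a=0$ and $W_0\ne0$, and $p=0$ otherwise.

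\begin{lemma}\label{l-model}
{\rm(i)} There is $c>0$ such that, for $g$ supported in $\overline{I_m}$,
\[
[G_{a+}g]_{2,n}\le Ce^{-a(n-m)}K(n-m)[g]_{0,m},\qquad
K(j)=\begin{cases}e^{-cj},&j\ge0,\\ |j|^p,&j<0.\end{cases}
\]
{\rm(ii)} For $u\in H^2_\loc$ and large $n$, we have $[u]_{2,n}\le C\sum_{|m-n|\le1}\big([Pu]_{0,m}+[u]_{0,m}\big)$.
\end{lemma}

\begin{proof}
(i) For $n\ge m$ use the boundedness of $G_{a+c}$. For $n<m$ use the boundedness of $G_{a-c}$ and the residue theorem. In the variable $t$, the kernel of $G_{a+}-G_{a-}$ is a finite sum of constant operators multiplied by $e^{-\mu(t-t')}$ with $\Re\mu=a$, and by $t-t'$ if $p=1$. These operators are multiples of eigenprojections of $A$.

(ii) Let $\psi(t)$ be a real bump function equal to $1$ on $I_n$ and supported in $\overline{I_{n-1}\cup I_n\cup I_{n+1}}$. Write $\|\cdot\|_j$ for the norm of $H^j_0$. Since $G_\delta$ is bounded and $\varpi_n\to0$, we have $\|\psi^2u\|_2\le C\|P(\psi^2u)\|_0$ for large $n$. The commutator $[P,\psi^2]u$ is bounded by $C(\|\psi v'\|+\|\psi\Lambda v\|+\|v\|)$, with $L^2(dt)$ norms over the three intervals. Integration by parts gives
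\[
\|\psi v'\|^2+\|\psi\Lambda v\|^2\le C\|\psi^2u\|_2\|v\|+C\|v\|^2 .
\]
Absorbing $\|\psi^2u\|_2$ on the left proves the estimate.
\end{proof}

\subsection{Solutions near the tip}

Let $a_*<1$ be the largest exponent in $\Ee$. Fix $\delta\in(a_*,1)$, and fix $\delta_0<-1$ with $\Sigma\cap[\delta_0,-1)=\emptyset$. The model solutions with exponents in $(\delta_0,\delta)$ span
\[
\Ee^+=\Ee\oplus r^{-\frac12}\ker(A-\tfrac34).
\]
Let $\widetilde Q$ equal $Q$ for $r<e^{-N}$ and $0$ elsewhere. For large $N$, the operator $\widetilde P=P_0+\widetilde Q$ is an isomorphism $H^2\to H^0$ for both weights $\delta$ and $\delta_0$.

Fix a basis of $\Ee^+$ consisting of solutions $r^{\frac12+\mu}e$ and $-r^{\frac12}\log r\,e$. Let $\varphi$ be a basis element of exponent $a$, and put $l=1$ if it is logarithmic and $l=0$ otherwise. Note that $l\le p$. We solve
\[
\Phi\varphi=\varphi-G_{a+}\widetilde Q\,\Phi\varphi ,
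\]
where $G_{a+}$ is applied on each $I_m$ and the results are summed. By Lemma \ref{l-model}(i), in the norm $\sup_{n\ge N}e^{an}n^{-l}[u]_{2,n}$ the operator $G_{a+}\widetilde Q$ is bounded by $C\sum_{m\ge N}m^{2p}\varpi_m$. By \eqref{Dini} this is less than $1$ for large $N$. So there is a solution on $r<e^{-N}$, and the equation extends it to $(0,\infty)$. It satisfies $\widetilde P\Phi\varphi=0$ and
\begin{equation}\label{Lev}
e^{an}[\Phi\varphi-\varphi]_{2,n}\le C\sum_{m\ge N}K(n-m)\,m^l\varpi_m=o(n^{l-p})\qquad(n\to\infty).
\end{equation}
For the last step when $p=1$, use $n^{1-l}m^{1+l}\le m^2$ for $m>n$, and $n^{1-l}m^l\le(1+n-m)m$ for $m\le n$. As $n\to-\infty$ the same sum is $O(|n|^p)$.

Extend $\Phi$ linearly. If $\varphi\ne0$ has least exponent $a$, then \eqref{Lev} shows that $e^{an}[\Phi\varphi]_{0,n}$ is bounded below for large $n$. From now on $\chi$ is a fixed cut-off supported in $r<e^{-N}$, and $\chi_\rho(r)=\chi(\rho r)$. We write
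\[
\omega(u,v)=\langle\Delta u,v\rangle-\langle u,\Delta v\rangle\qquad(u,v\in\Dd_{\max}).
\]

\begin{lemma}\label{l-dec}
For each $u\in\Dd_{\max}$ there is a unique $\bd u\in\Ee$ such that $u-\Phi\bd u$ is in $H^2_\delta$ near $0$. The map $\bd$ is onto, and $\bd u=0$ implies $u\in\Dd_{\min}$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of solutions of $\widetilde Px=0$ on $(0,\infty)$ that are in $H^2_{\delta_0}$ near $0$ and in $H^2_\delta$ near $\infty$. For $x\in\mathcal X$, the function $x+G_{\delta_0}\widetilde Qx$ has the same growth and is annihilated by $P_0$. Expanding in eigenvectors of $A$ shows that it lies in $\Ee^+$. If it vanishes, then $x\in H^2_{\delta_0}$ and hence $x=0$. Thus $\dim\mathcal X\le\dim\Ee^+$. Since $\Phi$ maps $\Ee^+$ injectively into $\mathcal X$, we get $\mathcal X=\Phi\Ee^+$.

Let $u\in\Dd_{\max}$. Then $P(\chi u)\in H^0_1$, and $\chi u\in H^2_{-1}$ by Lemma \ref{l-model}(ii). Both functions have bounded support, so they lie in $H^0_\delta$ and $H^2_{\delta_0}$ respectively. Let $u_0\in H^2_\delta$ solve $\widetilde Pu_0=P(\chi u)$. Then $\chi u-u_0\in\mathcal X$, so $\chi u=u_0+\Phi\varphi$ with $\varphi\in\Ee^+$. The lower bound after \eqref{Lev} shows that $\varphi$ has no component of exponent $-1$, because $u\in L^2$. It also shows that $\varphi$ is unique. By (C1), $\chi\Phi\varphi\in\Dd_{\max}$ for all $\varphi\in\Ee$, so $\bd$ is onto.

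Finally, let $\bd u=0$ and $v\in\Dd_{\max}$. By (C2),
\[
\omega(u,v)=\omega(\chi_\rho u,v)=\langle\chi_\rho\Delta u,v\rangle-\langle\chi_\rho u,\Delta v\rangle+\langle[\Delta,\chi_\rho]u,v\rangle .
\]
The first two terms tend to $0$ as $\rho\to\infty$. The third is bounded by a fixed number of terms $C[u]_{2,n}[v]_{0,n}=O(ne^{(a_*-\delta)n})$ with $n=\log\rho+O(1)$. Hence $\omega(u,v)=0$, so $u$ is in the domain of $\Delta_{\max}^*=\Delta_{\min}$.
\end{proof}

Thus $\omega$ descends to a form on $\Ee$, again written $\omega$. Its model counterpart is
\[
\omega_0(\varphi,\psi)=\langle\Delta_0\chi\varphi,\chi\psi\rangle-\langle\chi\varphi,\Delta_0\chi\psi\rangle=\langle\varphi',\psi\rangle_H-\langle\varphi,\psi'\rangle_H .
\]
For $\nu>0$ and $e,e'$ in the appropriate spaces we have
\begin{equation}\label{om0}
\begin{gathered}
\omega_0(r^{\frac12+\nu}e,r^{\frac12-\nu}e')=2\nu\langle e,e'\rangle,\qquad
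\omega_0(r^{\frac12}e,-r^{\frac12}\log r\,e')=\langle e,e'\rangle,\\
\omega_0(r^{\frac12\pm i\Omega}e,r^{\frac12\pm i\Omega}e')=\pm2i\langle\Omega e,e'\rangle .
\end{gathered}
\end{equation}
Apart from these and their transposes, all pairings vanish. So $-i\omega_0$ is a Hermitian form of signature $(q,q)$, and it pairs $\Ee_h$ only with $\Ee_{-h}$.

\subsection{Dilations}

Let $(\kappa_\rho u)(r)=\rho^{1/2}u(\rho r)$. This is unitary on $L^2$, preserves $\Ee$, and satisfies $\Delta_0\kappa_\rho=\rho^2\kappa_\rho\Delta_0$. For $\psi\in\Ee$ put $J_\rho\psi=\chi_\rho\Phi\kappa_\rho\psi$, so that $\bd J_\rho\psi=\kappa_\rho\psi$. Fix a norm $|\cdot|$ on $\Ee$.

\begin{lemma}\label{l-dil}
As $\rho\to\infty$,
\begin{gather}
\|J_\rho\psi-\kappa_\rho(\chi\psi)\|+\rho^{-2}\|\Delta J_\rho\psi-\Delta_0\kappa_\rho(\chi\psi)\|\to0,\label{dil1}\\
\omega_\rho(\varphi,\psi):=\rho^{-2}\omega(\kappa_\rho\varphi,\kappa_\rho\psi)\to\omega_0(\varphi,\psi).\label{dil2}
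\end{gather}
Moreover, for all large $\rho$ and all $u\in\Dd_{\max}$,
\begin{equation}\label{dil3}
|\kappa_\rho^{-1}\bd u|\le C\big(\|u\|+\rho^{-2}\|\Delta u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a basis element of exponent $a$, and put $x_\rho=\Phi\kappa_\rho\psi-\kappa_\rho\psi$. By \eqref{Lev},
\[
[x_\rho]_{2,n}\le o(1)\,\rho^{1+a}e^{-an}\qquad\text{uniformly for }n\ge\log\rho-O(1).
\]
For $\psi=-r^{1/2}\log r\,e$ this uses $\kappa_\rho\psi=\rho(\psi-\log\rho\;r^{1/2}e)$ and the bound $o(1/n)$ for $r^{1/2}e$. Since $a>-1$, summation gives $\|\chi_\rho x_\rho\|\to0$. Next,
\[
\Delta J_\rho\psi-\Delta_0\kappa_\rho(\chi\psi)=r^{-2}\big([P,\chi_\rho]x_\rho+[Q,\chi_\rho]\kappa_\rho\psi\big).
\]
The bracket is supported where $r$ is comparable to $1/\rho$, and its local norms there are $o(\rho)$. So the right side has $L^2$ norm $o(\rho^2)$. This proves \eqref{dil1}, and \eqref{dil2} follows by evaluating $\omega(J_\rho\varphi,J_\rho\psi)$. Finally,
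\[
|\omega_\rho(\kappa_\rho^{-1}\bd u,\psi)|=\rho^{-2}|\omega(u,J_\rho\psi)|\le C|\psi|\big(\|u\|+\rho^{-2}\|\Delta u\|\big).
\]
The forms $\omega_\rho$ are uniformly nondegenerate by \eqref{dil2}, so \eqref{dil3} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-dom}]
By \eqref{dil2}, the form $-i\omega$ on $\Ee$ is nondegenerate of signature $(q,q)$. With Lemma \ref{l-dec} this gives $\ker\bd=\Dd_{\min}$, and von Neumann's theory gives the deficiency indices. By Lemma \ref{l-dec} and the closed graph theorem, $\chi:\Dd_{\max}\to H^2_{-\delta}$ is bounded. Hence $\chi_\rho:\Dd_{\max}\to\Hh$ has norm $O(\rho^{\delta-1})$, and compactness follows from (C3).
\end{proof}

\subsection{Leading terms of a boundary condition}

We claim that
\begin{equation}\label{tri}
\omega(\varphi,\psi)=\omega_0(\varphi,\psi)\qquad\text{for }\varphi\in\Ee_h,\ \psi\in\Ee_{h'},\ h+h'\ge0 .
\end{equation}
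Let $\varphi=r^{\frac12+\mu}e$ and $\psi=r^{\frac12+\mu'}e'$, so that $\Re(\mu+\mu')\ge0$. Then \eqref{dil2} reads
\[
\rho^{\mu+\overline{\mu'}}\,\omega(\varphi,\psi)\to\omega_0(\varphi,\psi).
\]
The right side vanishes unless $\mu+\overline{\mu'}=0$, which gives \eqref{tri} in this case. If $\varphi=-r^{1/2}\log r\,e$ and $h'\ge1$, then $\omega(r^{1/2}e,\psi)=0$ by the case just treated. The term with $\log\rho$ therefore drops out of \eqref{dil2}, and the same argument applies.

In particular $\omega=\omega_0$ on $F$. Since $\omega(u,u)=2i\Im\langle\Delta u,u\rangle$, formula \eqref{om0} shows that $F$ is admissible.

\begin{proof}[Proof of Proposition \ref{p-basis}]
Let $L_h\subset\Ee_h$ consist of $0$ and the leading terms of elements of $L$ that lie in $\Ee_h$. Let $g_t$ act on $\Ee_h$ as $t^h$. As $t\to0^+$, the subspaces $g_tL$ converge to $\bigoplus L_h$. By \eqref{tri}, the forms $\omega(g_t^{-1}\cdot,g_t^{-1}\cdot)$ converge to $\omega_0$. Hence $-i\omega_0\ge0$ on $\bigoplus L_h$.

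For $h\ne0$ the form $\omega_0$ vanishes on $L_h$. By the Cauchy--Schwarz inequality it then vanishes on $L_h\times L_{-h}$. By \eqref{om0}, the coefficient vectors of $L_h$ and of $L_{-h}$ form orthogonal subspaces of the corresponding $W_\nu$.

For $r^{\frac12+i\Omega}f+r^{\frac12-i\Omega}f'\in L_0$, formula \eqref{om0} gives $\|\Omega^{1/2}f'\|\le\|\Omega^{1/2}f\|$. So $f'=\Omega^{-1/2}U_L\Omega^{1/2}f$ for a contraction $U_L$ defined on a subspace of $W_\osc$. It is isometric if $\omega$ vanishes on $L$.

Since $\sum\dim L_h=q$, each pair of orthogonal subspaces spans its $W_\nu$, and $U_L$ is defined on all of $W_\osc$. Choose bases of the $L_h$ and lift them to $L$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{sec4}

Fix $\theta\in(0,\frac\pi2)$. We work on the ray $w=k^2$, $k=\rho e^{i\theta}$, $\rho=e^\tau$, whose negative is the spectral cut. Write $R_L(w)=(\Delta_L+w)^{-1}$ and $d=d(L)-d(L')$. Collapsing the contour onto the cut gives, for $0<\Re s<1$,
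\begin{equation}\label{zint}
\zeta(s;L,L')=\frac{\sin\pi s}\pi\int_0^{e^{2i\theta}\infty}w^{-s}\Big(\Tr\big(R_L(w)-R_{L'}(w)\big)-\frac dw\Big)\,dw .
\end{equation}

\subsection{Reduction to a finite-dimensional determinant}\label{sec-red}

For $\Im w>0$, the space $\mathcal C(w)=\bd\ker(\Delta_{\max}+w)$ has dimension $q$ and is complementary to every admissible subspace. For any basis $x_1,\dots,x_q$ of it, put
\[
D(w)=\frac{\det(\ell_1,\dots,\ell_q,x_1,\dots,x_q)}{\det(\ell'_1,\dots,\ell'_q,x_1,\dots,x_q)} .
\]
This does not depend on the $x_j$. The next lemma is the standard consequence of Krein's formula; compare \cite{HK}.

\begin{lemma}\label{l-tr}
$\Tr\big(R_L(w)-R_{L'}(w)\big)=\frac d{dw}\log D(w)$.
\end{lemma}

\begin{proof}
Let $p_L,p_{L'}:\Ee\to\C^q$ have kernels $L$ and $L'$. Choose $V:\C^q\to\Dd_{\max}$ with $p_{L'}\bd V=1$, and put
\[
X(w)=V-R_{L'}(w)(\Delta+w)V .
\]
Then $(\Delta+w)X=0$ and $p_{L'}\bd X=1$. Differentiation gives $\dot X=-R_{L'}X$. The function $D$ is a constant multiple of $\det(p_L\bd X)$, and
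\[
R_L-R_{L'}=-X(p_L\bd X)^{-1}p_L\bd R_{L'} .
\]
The trace of this operator is $\Tr\big((p_L\bd X)^{-1}p_L\bd\dot X\big)$, as required.
\end{proof}

By Proposition \ref{p-dom}, $\Delta_{\max}$ is Fredholm of index $q$, and its range is $(\ker\Delta_{\min})^\perp$. Hence $\dim\Kk=q$, and $\Delta_{\max}$ has a bounded right inverse
\[
G:(\ker\Delta_{\min})^\perp\to\Dd_{\max}\cap(\ker\Delta_{\min})^\perp .
\]

\begin{lemma}\label{l-zero}
The number $\Ww(L)$ is nonzero and does not depend on $G$ or $\Pi_L$. The function $w^{-d}D(w)$ extends holomorphically to $w=0$, with value $\Ww(L)/\Ww(L')$.
\end{lemma}

\begin{proof}
For small $w$ put $u_j(w)=(1+wG)^{-1}u_j=u_j-wGu_j+O(w^2)$. Since $\Delta(1+wG)=\Delta+w$, the vectors $\bd u_j(w)$ form a basis of $\mathcal C(w)$ when $\Im w>0$. We claim that
\begin{equation}\label{Taylor}
\det\big(\ell_1,\dots,\ell_q,\bd u_1(w),\dots,\bd u_q(w)\big)=w^{d(L)}\big(\Ww(L)+O(w)\big).
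\end{equation}
Both sides transform in the same way under a change of basis of $\Kk$. So we may assume that $u_j$ is in the range of $\Pi_L$ for $j\le d(L)$ and in its kernel otherwise. For $j\le d(L)$ we have $\bd u_j\in L$, and column operations give \eqref{Taylor}.

Another choice of $G$ changes $\bd Gu_j$ by an element of $\bd\Kk$, which lies in the span of $L$ and the $\bd u_j$ with $j>d(L)$. This does not affect $\Ww(L)$. Independence of $\Pi_L$ follows from \eqref{Taylor}.

If $\Ww(L)=0$, there are $u\in\operatorname{ran}\Pi_L$ and $u'\in\ker\Pi_L$, not both zero, with $u'-Gu\in\Dd_L$. Then $\Delta_L(u'-Gu)=-u\in\ker\Delta_L$. The eigenvalue $0$ is semisimple, so $u=0$. Thus $u'\in\Kk\cap\Dd_L$, and $u'=0$ too, a contradiction.
\end{proof}

\subsection{Behavior for large spectral parameter}

Define $\pi_k:\Ee\to W$ by
\[
\pi_k(r^{\frac12+\mu}e)=\Gamma(1+\mu)(k/2)^{-\mu}e,\qquad \pi_k(-r^{\frac12}\log r\,e)=\big(\log(k/2)+\gamma\big)e .
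\]
Then $\pi_k=\rho\,\pi_{e^{i\theta}}\kappa_\rho^{-1}$. For $e\in W_\nu$, the function $y=\sqrt r\,K_\nu(e^{i\theta}r)e$ solves $(\Delta_0+e^{2i\theta})y=0$ and decays exponentially. At $r=0$ it equals $\varphi_e+O(r^{\frac52-\Re\nu}|\log r|)$, where
\[
\varphi_e=\begin{cases}
\frac12\sum_\pm\Gamma(\mp\nu)(e^{i\theta}/2)^{\pm\nu}r^{\frac12\pm\nu}e,&\nu\ne0,\\[2pt]
-r^{\frac12}\big(\log r+\log(e^{i\theta}/2)+\gamma\big)e,&\nu=0 .
\end{cases}
\]
This expansion may be differentiated. By the reflection formula for $\Gamma$, the $\varphi_e$ span $\ker\pi_{e^{i\theta}}$.

\begin{lemma}\label{l-quasi}
As $\rho\to\infty$, the subspace $\kappa_\rho^{-1}\mathcal C(k^2)$ converges to $\ker\pi_{e^{i\theta}}$.
\end{lemma}

\begin{proof}
Put $y_0=y-\chi\varphi_e$ and $v=J_\rho\varphi_e+\chi\kappa_\rho y_0$. Since $\Re\nu<1$, we have $y_0\in H^2_1$. Therefore $v\in\Dd_{\max}$ and $\bd v=\kappa_\rho\varphi_e$. For large $\rho$,
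\begin{multline*}
(\Delta+k^2)v=\big[(\Delta+k^2)J_\rho\varphi_e-(\Delta_0+k^2)\kappa_\rho(\chi\varphi_e)\big]\\
+[\Delta_0,\chi]\kappa_\rho y+r^{-2}Q(\chi\kappa_\rho y_0).
\end{multline*}
The first term has norm $o(\rho^2)$ by \eqref{dil1}, and the second is exponentially small. The third is $o(\rho^2)$ by rescaling and dominated convergence, because $y_0\in H^2_1$ and $\varpi_n\to0$.

By \eqref{res}, the function $v_1=R_F(k^2)(\Delta+k^2)v$ satisfies $\|v_1\|+\rho^{-2}\|\Delta v_1\|\to0$. Hence $\kappa_\rho^{-1}\bd v_1\to0$ by \eqref{dil3}. Now $v-v_1\in\ker(\Delta_{\max}+k^2)$ and $\kappa_\rho^{-1}\bd(v-v_1)\to\varphi_e$. Both subspaces have dimension $q$, so the lemma follows.
\end{proof}

On $W_\osc$ put
\[
Z(k)=\Gamma(1-i\Omega)\Gamma(1+i\Omega)^{-1}(k/2)^{2i\Omega}.
\]
If $\sigma>0$ is the least eigenvalue of $\Omega$, then $\|Z(k)\|=e^{-2\sigma\arg k}<1$. Determinants and traces over $W_\osc=0$ are read as $1$ and $0$.

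\begin{proposition}\label{p-asym}
As $\rho\to\infty$, we have $D(k^2)=(1+o(1))M_L(k)/M_{L'}(k)$, where
\begin{align*}
M_L(k)&=C_L\,k^{-\sum\mu_j}(\log\rho)^{m(L)}\det\big(1+Z(k)U_L\big),\\
C_L&=\det(f_1,\dots,f_q)\prod_j2^{\mu_j}\Gamma(1+\mu_j).
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{l-quasi} there are maps $\pi^\rho:\Ee\to W$ with kernel $\kappa_\rho^{-1}\mathcal C(k^2)$ that converge to $\pi_{e^{i\theta}}$. Thus $D(k^2)$ is the quotient of $\det(\rho\,\pi^\rho\kappa_\rho^{-1}\ell_j)_j$ by the same expression for $L'$.

Put $n_j=\rho^{-\Re\mu_j}$ for types (a) and (c), and $n_j=\log\rho$ for type (b). By the ordering \eqref{levels}, the vectors $\rho\kappa_\rho^{-1}\ell_j/n_j$ stay bounded. So their images under $\pi^\rho$ are $\pi_k\ell_j/n_j+o(1)$. For the three types, these images equal
\begin{enumerate}[(a)]
\item $\Gamma(1+\mu_j)(k/2)^{-\mu_j}\rho^{\mu_j}f_j+o(1)$;
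\item $f_j+o(1)$;
\item $\Gamma(1+i\Omega)(k/2)^{-i\Omega}\big(1+Z(k)\Omega^{-\frac12}U_L\Omega^{\frac12}\big)f_j+e_j+o(1)$.
\end{enumerate}
Here $e_j\in W_0$ comes from the component of $\ell_j$ in $r^{1/2}W_0$. The $f_j$ of types (a) and (b) span $W\ominus W_\osc$, so the $e_j$ do not affect the determinant of the main terms. Since $Z$ commutes with $\Omega$, that determinant is $M_L(k)/\prod n_j$. It is bounded away from zero because $\|Z(k)U_L\|\le e^{-2\sigma\theta}$. Hence the errors $o(1)$ are also relative errors.
\end{proof}

\subsection{Computation of the determinant}

We first show that the oscillating factor has logarithmic mean zero. The function
\[
\eta_L(z)=\Tr\log\big(1+Z(e^z)U_L\big),
\]
defined by the power series of the logarithm, is holomorphic for $\Im z>0$. It is $O(e^{-2\sigma\Im z})$ uniformly on $\Im z\ge\theta$. By Cauchy's theorem, $\int_0^T\eta_L(\tau+i\theta)\,d\tau$ is a difference of two integrals over vertical half-lines. It is therefore bounded in $T$.

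Let $g(\tau)$ be a continuous logarithm of $w^{-d}D(w)$ at $w=e^{2(\tau+i\theta)}$. By Lemma \ref{l-zero}, $g(\tau)=g_-+O(e^{2\tau})$ as $\tau\to-\infty$, where $e^{g_-}=\Ww(L)/\Ww(L')$. By Proposition \ref{p-asym}, for $\tau>0$,
\begin{equation}\label{g}
g(\tau)=g_++\alpha(\tau+i\theta)+m\log\tau+\eta(\tau)+\epsilon(\tau).
\end{equation}
Here $e^{g_+}=C_L/C_{L'}$, $\alpha=\sum(\mu_j'-\mu_j)-2d$ and $m=m(L)-m(L')$. The function $\eta(\tau)=\eta_L(\tau+i\theta)-\eta_{L'}(\tau+i\theta)$ has a bounded primitive. The function $\epsilon$ is locally integrable on $[0,\infty)$ and tends to $0$ at infinity.

Lemma \ref{l-tr} and integration by parts turn \eqref{zint} into
\begin{equation}\label{Abel}
\zeta(s;L,L')=E(s)\cdot2s\int_{-\infty}^\infty e^{-2s\tau}\big(g(\tau)-g_-\big)\,d\tau,\qquad E(s)=e^{-2i\theta s}\,\frac{\sin\pi s}\pi .
\end{equation}
We have $2s\int_0^\infty e^{-2s\tau}\log\tau\,d\tau=-\gamma-\log2s$. Inserting \eqref{g} therefore gives
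\[
\zeta(s;L,L')=E(s)\Big[\frac\alpha{2s}+i\theta\alpha+g_+-g_--m(\gamma+\log2s)+B(s)\Big],
\]
where
\[
B(s)=2s\int_{-\infty}^0e^{-2s\tau}(g-g_-)\,d\tau+2s\int_0^\infty e^{-2s\tau}(\eta+\epsilon)\,d\tau .
\]

We claim that $B(s)\to0$ and $sB'(s)\to0$ as $s\to0^+$. The first integral is holomorphic at $s=0$. For $\eta$, one more integration by parts shows that both contributions are $O(s)$. For $\epsilon$, substitute $x=2s\tau$ and use $\epsilon(\tau)\to0$.

Since $E(s)=s-2i\theta s^2+O(s^3)$, it follows that $\zeta(s;L,L')\to\alpha/2$ and
\[
\lim_{s\to0^+}\frac d{ds}\big[\zeta(s;L,L')+m\,s\log s\big]=g_+-g_--m(\gamma+\log2).
\]
The exponential of the negative of this number is
\[
(2e^\gamma)^m\,\frac{\Ww(L)/C_L}{\Ww(L')/C_{L'}}=\frac{\mathcal D(L)}{\mathcal D(L')}.
\]
This proves Theorem \ref{t-main}. \qed

\subsection{Individual determinants}

\begin{proof}[Proof of Theorem \ref{t-abs}]
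We use \cite[Theorem 1.1]{GKM1}, which states the following. Let a second order cone operator with smooth coefficients on a compact $n$-manifold be elliptic with parameter in a closed sector. Suppose that the model domain associated with its domain is dilation invariant, and that the sector is one of minimal growth for that model extension. Then, for $2N>n$, the $N$-th power of the resolvent is trace class. As $\lambda\to\infty$ in the sector, its trace has an expansion
\[
\sum_{j\ge0}\sum_{l\le m_j}\alpha_{jl}\,\lambda^{\frac{n-j}2-N}\log^l\lambda,\qquad m_j=0\text{ for }j<n,\quad m_n\le1 .
\]

We apply this to $\Delta_F$ and a closed sector in the lower half-plane around the cut. Ellipticity with parameter holds because $\Delta$ is of Laplace type. The correspondence of domains in \cite{GKM1} adds to a model solution $\varphi$ of exponent $a$ terms of exponent at least $a+1$. For $\varphi\in F$, by \eqref{Lev}, the boundary datum of the resulting section is $\varphi$ plus terms of larger exponent, and these lie in $F$. So the model domain associated with $\Dd_F$ is the one given by $F$, which is dilation invariant. By \eqref{om0} this model extension is maximal dissipative, which gives minimal growth.

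The Mellin transform of the expansion shows that $\zeta(s,\Delta_F)$ is meromorphic, with at most a simple pole at $0$. Now apply Theorem \ref{t-main} to $\zeta(s,\Delta_L)=\zeta(s,\Delta_F)+\zeta(s;L,F)$, noting that $m(F)=0$.
\end{proof}

\section{Special cases of Theorem \ref{t-main}}\label{sec5}

\subsection{The bounded generalized cone}

Let $\Ll=-\partial_r^2+r^{-2}A$ in $L^2((0,R),W)$, with the Dirichlet condition at $R$. This is the summand of the Laplacian on the bounded cone that depends on the extension.

\begin{theorem}\label{t-cone}
For any $A$ and any admissible $L$ with $\ker\Ll_L=0$,
\[
\zd\Ll_L=(2\pi)^{\frac q2}(2e^\gamma)^{m(L)}\prod_{j=1}^q\frac{2^{-\mu_j}}{\Gamma(1+\mu_j)}\cdot\frac{\det\big(\ell_1(R),\dots,\ell_q(R)\big)}{\det(f_1,\dots,f_q)} .
\]
\end{theorem}

\begin{proof}
The space $\bd\Kk$ is the kernel of evaluation at $R$. So $\Ww(L)$ is a fixed multiple of $\det(\ell_j(R))$. By Theorem \ref{t-main} it suffices to treat $L=F$, and then we may take $q=1$. Here $\Tr(\Ll_F+w)^{-1}$ is the logarithmic derivative of the entire function
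\[
\phi(w)=\sqrt R\,\Gamma(1+\nu)(k/2)^{-\nu}I_\nu(kR),\qquad w=k^2 ,
\]
of order $\frac12$. We have $\phi(0)=R^{\frac12+\nu}$ and, along the ray,
\[
\phi(w)\sim(2\pi)^{-\frac12}2^\nu\Gamma(1+\nu)\,k^{-\nu-\frac12}e^{kR}.
\]
Formula \eqref{Abel} holds for $\zeta(s,\Ll_F)$ with $g=\log\phi$ and $\frac12<s<1$. After analytic continuation, the extra term $kR$ in \eqref{g} adds $2sRe^{i\theta}/(2s-1)$ to $B(s)$. This does not change the limit. Hence
\[
\zd\Ll_F=e^{g_--g_+}=\frac{\sqrt{2\pi}\,2^{-\nu}R^{\frac12+\nu}}{\Gamma(1+\nu)} .\qedhere
\]
\end{proof}

For $A\ge-\frac14$ this is the determinant computed in \cite{KLP}, with the constant $a_{j_0\alpha_0}$ eliminated. Their integer $q_0-j_0$ is $m(L)$. For example, take $q=1$, $\nu=0$ and $\ell=r^{1/2}(\beta-\log r)$. We obtain their value $2e^\gamma\sqrt{2\pi R}\,(\beta-\log R)$.

For an example outside their range, take $A=-\frac14-\sigma^2$ with $\sigma>0$. The self-adjoint boundary conditions are spanned by $r^{1/2}\cos(\sigma\log r+\vartheta)$, $\vartheta\in\R$. When there is no zero mode,
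\[
\zd\Ll_\vartheta=\sqrt{2\pi R}\;\frac{2^{1-i\sigma}e^{-i\vartheta}}{\Gamma(1+i\sigma)}\,\cos(\sigma\log R+\vartheta).
\]

\subsection{The $S$-matrix and zero modes}

Return to a general conic operator, and suppose that $\Delta_F$ is invertible. Choose an orthonormal basis $e_j\in W_{\nu_j}$ of $W$. Put $\varphi_j^\pm=r^{\frac12\pm\nu_j}e_j$, except that $\varphi_j^-=-r^{1/2}\log r\,e_j$ when $\nu_j=0$. Then $\Kk$ has a basis with
\[
\bd u_j=\varphi_j^-+\sum_iS_{ij}\varphi_i^+ .
\]
Let the columns of the matrices $C_\pm$ be the coefficients of the $\ell_j$ with respect to the $\varphi^\pm_i$. Put $\tau(\nu)=4^\nu\Gamma(1+\nu)/\Gamma(1-\nu)$. If $\Delta_L$ is invertible, Theorem \ref{t-main} becomes
\[
\zd(\Delta_L,\Delta_F)=(2e^\gamma)^{m(L)}\prod_{\Re\mu_j<0}\tau(-\mu_j)\cdot\frac{\det(C_+-SC_-)}{\det(f_1,\dots,f_q)},
\]
with the last determinant taken in the basis $e_j$. This has the shape of the formula of \cite{HK}, with the constant made explicit.

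The opposite extreme is the Krein extension $L=\bd\Kk$, which has $q$ zero modes.

\begin{corollary}
If $A\ge-\frac14$ and $\Delta_F$ is invertible, then
\[
\zd(\Delta_{\bd\Kk},\Delta_F)=(2e^\gamma)^{\dim W_0}\prod_{\nu_j>0}\frac{\tau(\nu_j)}{2\nu_j}\cdot\det\big(\langle u_i,u_j\rangle\big).
\]
\end{corollary}

\begin{proof}
Take $\ell_j=\bd u_j$, so that $f_j=e_j$, and take $G=\Delta_F^{-1}$. Write $\bd Gu_j=\sum_iN_{ij}\varphi_i^+$. Then $\Ww(L)/\Ww(F)=\det N$. Since $\omega$ vanishes on $F$,
\[
\langle u_j,u_l\rangle=\omega(Gu_j,u_l)=\sum_iN_{ij}\,\omega(\varphi_i^+,\varphi_l^-).
\]
By \eqref{tri} and \eqref{om0}, the matrix $\omega(\varphi_i^+,\varphi_l^-)$ is triangular when the $\nu_i$ are ordered. Its diagonal entries are $2\nu_i$, or $1$ when $\nu_i=0$. Taking determinants gives the result.
\end{proof}

\subsection{The phase}

With infinitely many negative eigenvalues, the relative determinant of two self-adjoint extensions need not be real. Up to sign, its phase depends only on the boundary conditions.

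\begin{corollary}
If $\Delta_L$ and $\Delta_{L'}$ are self-adjoint and $z=\zd(\Delta_L,\Delta_{L'})$, then $z/\bar z=\det U_L/\det U_{L'}$.
\end{corollary}

\begin{proof}
For self-adjoint extensions, Section \ref{sec4} can be repeated with $\theta\in(-\frac\pi2,0)$, using $R_L$ in place of $R_F$ in Lemma \ref{l-quasi}. For real $s$ this conjugates $\zeta(s;L,L')$, so it computes $\bar z$. The roles of $r^{i\Omega}$ and $r^{-i\Omega}$ are interchanged, so each $f_j$ of type (c) is replaced by $\Omega^{-1/2}U_L\Omega^{1/2}f_j$. Thus $\mathcal D(L)$ is divided by $\det U_L$ and multiplied by a constant independent of $L$.
\end{proof}

\subsection{Necessity of a decay condition}

If $-\frac14\notin\spec A$, Theorem \ref{t-main} applies whenever $\varpi_n=O(n^{-p})$ with $p>1$. It fails for every $p\le1$.

\begin{proposition}
Let $0<p\le1$. There is a scalar operator \eqref{Delta} with $A=0$ and $\varpi_n=O(n^{-p})$ that has two positive self-adjoint extensions whose relative zeta function, as $s\to0^+$, is
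\[
\tfrac12+2^p\Gamma(2-p)\,s^p+O(s)\quad\text{if }p<1,\qquad \tfrac12-2s\log s+O(s)\quad\text{if }p=1 .
\]
For $p<1$ the limit \eqref{defdet} therefore exists for no $m$. For $p=1$ there is a logarithmic term although $W_0=0$.
\end{proposition}

\begin{proof}
Let $b(t)=t^{1-p}$ if $p<1$ and $b(t)=\log t$ if $p=1$. Put $\phi(r)=e^{b(-\log r)}$, and let $\Delta=-\partial_r^2+\phi''/\phi$ on $(0,R)$, $R=1/e$, with the Dirichlet condition at $R$. Then
\[
r^2\phi''/\phi=b'+b'^2+b''=O(|\log r|^{-p}).
\]
The substitution $u=\phi y$ gives $-\phi^{-2}(\phi^2y')'$ in $L^2(\phi^2dr)$. This operator is regular at $0$, since $\phi^{\pm2}$ are integrable. Take the extensions $(\phi^2y')(0)=0$ and $y(0)=0$, in this order.

Both are positive, so we may take $\theta=0$. The proof of Lemma \ref{l-tr} applies with the boundary data $y(0)$ and $(\phi^2y')(0)$. It gives \eqref{Abel} with $g=\log D$, where
\[
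D(k^2)=-\frac{(\phi^2y')(0)}{y(0)}=\min_{v(0)=1,\ v(R)=0}\int_0^R\phi^2\big(|v'|^2+k^2|v|^2\big)\,dr
\]
and $y$ is the solution with $y(R)=0$. For large $k$ this is comparable to $k\,\phi(1/k)^2$. For the upper bound take $v=(1-kr)_+$ and use $b'\to0$. For the lower bound restrict the integral to $(0,1/k)$, where $\phi\ge\phi(1/k)$. Hence $g(\tau)=\tau+2b(\tau)+O(1)$, and \eqref{Abel} gives the stated expansions.
\end{proof}

\section{Conclusions and final remarks}

The dependence of the determinant on the extension separates into two parts. The manifold enters only through the Wronskian $\Ww(L)$. The remaining factor in \eqref{DL} is read off from the leading terms of the boundary condition. It has the same form for exact and non-exact cones, and for operators that are or are not bounded below.

Three limitations remain. We do not claim that the weight $n^2$ in \eqref{Dini} is optimal when $-\frac14\in\spec A$. Condition \eqref{Dini} asks for locally bounded coefficients, so in the scalar case it does not cover all the integrable potentials of \cite{LV}. Finally, under \eqref{Dini} alone our result concerns relative determinants. Individual determinants are obtained only in Theorems \ref{t-abs} and \ref{t-cone}, and the reference value $\zd\Delta_F$ is a global invariant that we compute only for $\Ll$.

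\end{document}
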